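\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Nonexistence of exact quasi-one-dimensional moving breathers in a 2D hexagonal crystal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we consider the nearest neighbour form of the 2D hexagonal lattice model of mica studied by Bajars, Eilbeck and Leimkuhler. They observed quasi-one-dimensional breathers travelling over a million sites and asked whether exact moving breathers exist. We prove that the answer is negative for quasi-one-dimensional breathers. A localized solution which travels along an atomic chain with nonzero mean speed is identically zero if its squared amplitude decays across the chains at a geometric rate greater than $6$ per chain. For the potential strengths used in the simulations, a rate greater than $3$ suffices. No periodicity in time is assumed, and the result holds at every speed and frequency, for all amplitudes which keep the atoms in their cells. We deduce that a breather which stays quasi-one-dimensional must slow down to zero mean speed as its phonon background disappears.
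\end{abstract}

\section{Introduction}

This article is concerned with discrete breathers which move along the atomic chains of a layered crystal. Such modes, also called quodons, have been proposed as the cause of the dark lines in muscovite mica, and as the carriers of energy in a sputtering experiment across more than $10^7$ lattice sites \cite{RE}. Mar\'in, Eilbeck and Russell \cite{MER} found them numerically in a model of the hexagonal potassium layer. Their distinctive feature is that they are quasi-one-dimensional: most of the energy lies on one chain, and it falls off rapidly on the adjacent chains.

Bajars, Eilbeck and Leimkuhler \cite{BEL} studied a version of this model with an egg-box on-site potential and Lennard-Jones interactions. On a long strip, the breather lost speed while its spectrum sharpened. On a small periodic lattice containing weak phonons, the speed appeared to saturate and the breather passed $10^6$ sites. They left open whether the model has exact propagating breathers, and called for an analytical study.

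Later work on the model has been numerical. Collisions were examined in \cite{BEL2}. Baj\=ars and Archilla \cite{BA}, extending the 1D theory of \cite{ADK}, computed numerically exact travelling waves accompanied by extended tails, or wings. Wings are also found in other 1D and 2D lattices \cite{AC,GFB}, and travelling breathers with small tails have been constructed rigorously in chains \cite{JS}. Formal asymptotics predict broad moving breathers in a scalar hexagonal lattice \cite{BW}, and radiative deceleration in the discrete nonlinear Schr\"odinger chain \cite{OB}.

Wings are expected because a moving breather resonates with phonons. Resonance alone does not rule out a localized solution, since the radiated amplitude may vanish. This does happen in special chains, and the analysis of the tails by Flach and Kladko \cite{FK} gives only necessary conditions. To our knowledge, no nonexistence theorem is available for the hexagonal model.

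The objective of this paper is to prove one for quasi-one-dimensional breathers. In 2D the radiated amplitude must vanish on whole curves of phonons. We continue this amplitude analytically from the phonons to the evanescent waves which form the flanks of the breather, and conclude that these are absent too. Continuation along a complex dispersion surface is the method of Kuchment and Vainberg \cite{KV} for embedded eigenvalues of linear operators. It is adapted to lattices in \cite{IM,Liu,AIM}, where suitable irreducibility or connectivity properties of a Fermi surface are the key input. In our problem the forcing depends on the solution and is analytic only in a limited region, and the motion need not be periodic. The main work is to find a path of continuation inside that region. The passage from a rigidity theorem to long time behaviour by compactness follows a scheme familiar from \cite{MM}.

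The model and the results are stated in Section~\ref{sec:model}, and Section~\ref{sec:lin} describes the complex dispersion relation. We prove nonexistence in Sec.~\ref{sec:non} and slowing down in Sec.~\ref{sec:slow}. Two appendices contain elementary estimates and the facts we need about analytic wave front sets.

\section{Mathematical model}\label{sec:model}

In this section we give the equations of motion and state our results.

\subsection{Equations of motion}

As in \cite{BEL}, atoms carry labels $n=(l,m)$ with $l+m$ even, and have equilibrium positions $(l/2,\sqrt3\,m/2)$. The index $m$ labels the horizontal chains. Let $e_1=(1,0)^T$ and $e_{2,3}=(\pm1/2,\sqrt3/2)^T$, and write $n+e$ for the neighbour of $n$ in the direction $e\in\{\pm e_1,\pm e_2,\pm e_3\}$. The displacements $w_n(t)\in\mathbf R^2$ satisfy
\begin{equation}\label{eq:model}
\ddot w_n=-\nabla U(w_n)+\sum_e V'(|r_{n,e}|)\frac{r_{n,e}}{|r_{n,e}|},
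\qquad r_{n,e}=e+w_{n+e}-w_n .
\end{equation}
We assume that $U\in C^4(\mathbf R^2)$ and $V\in C^4(0,2)$, that $V'$ has no zero in $(1/2,3/2)$ other than $1$, and that
\[
\nabla U(0)=0,\quad \nabla^2U(0)=\kappa I,\quad \kappa\ge0,\qquad V'(1)=0,\quad V''(1)=1 .
\]
The last condition fixes the unit of time. For the egg-box and Lennard-Jones potentials of \cite{BEL}, with ratio of well depths $\bar\epsilon$,
\[
\kappa=\frac{16\pi^2}{9\cdot72\,\bar\epsilon}=\frac{2\pi^2}{81\,\bar\epsilon}.
\]
The main value $\bar\epsilon=0.05$ of \cite{BEL} gives $\kappa>4.87$. Throughout, the atoms stay in their cells, in the sense that $|w_n(t)|\le d$ for a fixed $d<1/2$.

Our results also hold with linear springs, that is, with bond forces $ee^T(w_{n+e}-w_n)$. This is the model suggested for analysis in \cite{BEL}. The simulations there use a cut-off radius $\sqrt3$, so that second neighbours interact when compressed. We omit these forces, as does the dispersion relation of \cite{BEL}.

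\subsection{Main results}

We set
\[
q_*=3\quad\text{if }\kappa\ge4.85,\qquad q_*=6\quad\text{otherwise}.
\]
In particular $q_*=3$ for all $\bar\epsilon\le0.05$. We call a solution \emph{quasi-one-dimensional} if, for some constant $K$ and some $q>q_*$,
\begin{equation}\label{eq:q1d}
|w_{l,m}(t)|^2\le Kq^{-|m|}\qquad\text{for all } l,m,t .
\end{equation}
Since $K$ is arbitrary, this restricts only the decay far from the main chain.

\begin{theorem}\label{thm:1}
Let $w$ be a quasi-one-dimensional solution of \eqref{eq:model}, defined for all $t\in\mathbf R$. Suppose there is a Lipschitz function $X$, with $X(t)/t\to v\ne0$ as $t\to\pm\infty$, such that
\begin{equation}\label{eq:loc}
\tau(R):=\sup\{|w_{l,m}(t)|:\ |l/2-X(t)|\ge R\}\to0\qquad\text{as }R\to\infty .
\end{equation}
Then $w\equiv0$.
\end{theorem}

The internal oscillation may be periodic, quasiperiodic or chaotic, and no rate of decay along the chain is required. Exact moving breathers are a special case.

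\begin{corollary}\label{cor}
Let $w$ be a quasi-one-dimensional solution with $w_{l+2j,m}(t+T)=w_{l,m}(t)$ for some integer $j\neq0$ and some $T>0$. If $w_{l,m}(t)\to0$ as $|l|\to\infty$ for each $m$ and $t$, then $w\equiv0$.
\end{corollary}

Indeed, $w$ and $\ddot w$ are bounded, and hence so is $\dot w$. With \eqref{eq:q1d}, this makes the convergence uniform in $m$ and in $t\in[0,T]$. Thus \eqref{eq:loc} holds with $X(t)=jt/T$.

A breather in a simulation is surrounded by phonons and is observed for a finite time. To describe this, fix $q>q_*$, positive constants $L,b,R_0$, and a continuous function $\rho$ on $[0,\infty)$ which decreases to zero. We say that a solution \emph{carries a breather with centre $X$ and background $\delta$} on a time interval if $X$ has Lipschitz constant at most $L$ and, at each time in the interval,
\begin{itemize}
\item[(i)] $|w_{l,m}|\le q^{-|m|/2}\rho(|l/2-X|)+\delta$ at all sites within distance $1/\delta$ of $(X,0)$;
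\item[(ii)] $|w_n|+|\dot w_n|\ge b$ at some site within distance $R_0$ of $(X,0)$.
\end{itemize}
Solutions on large periodic lattices are included.

\begin{theorem}\label{thm:2}
For every $v_0>0$ there are $\delta>0$ and $T>0$, depending only on $v_0$, the potentials and $d,q,L,b,R_0,\rho$, with the following property. If a solution carries a breather with centre $X$ and background $\delta$ on $[t_1,t_2]$, and $t_2-t_1\ge T$, then
\[
|X(t_2)-X(t_1)|\le v_0\,(t_2-t_1).
\]
In particular, if a solution carries a breather for all $t\geq0$ and its background tends to zero as $t\to\infty$, then $X(t)/t\to0$.
\end{theorem}

Thus the wings of exact travelling waves with a given quasi-one-dimensional envelope, and with speed bounded away from zero, cannot be made arbitrarily small.

\section{Linearised equations and complex dispersion relation}\label{sec:lin}

In this section we describe the linear waves which propagate along the chains and decay across them. We write \eqref{eq:model} as
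\begin{equation}\label{eq:lin}
\ddot w_n+\kappa w_n+\sum_e ee^T(w_n-w_{n+e})=f_n .
\end{equation}
If $\bar w_n$ is the largest displacement of atom $n$ and its six neighbours, then
\begin{equation}\label{eq:f}
f_n=Q(w,w)_n+O(\bar w_n^3)=O(\bar w_n^2),
\end{equation}
where $Q$ is a fixed bilinear form in these seven displacements. Until the last step of the proof of Theorem~\ref{thm:1}, this is all we use about the nonlinearity. The letter $C$ denotes constants which may change from line to line.

Extend $w$ and $f$ by zero to odd $l+m$, and define the distributions
\[
\hat w_m(k,\Omega)=\sum_l\int w_{l,m}(t)e^{-i(kl/2-\Omega t)}dt,\qquad
W=\sum_m\hat w_mz^m,\qquad F=\sum_m\hat f_mz^m .
\]
They have period $4\pi$ in $k$. We use the abbreviations
\begin{gather*}
a=\cos\tfrac k2,\quad s=|\sin\tfrac k2|,\quad E=\Omega^2-\kappa,\quad\lambda=E-3,\\
c=\tfrac12(z+z^{-1}),\quad \gamma=\log|z|.
\end{gather*}
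The phonon band is $0\le E\le6$. Equation \eqref{eq:lin} becomes $MW=F$, where
\begin{gather}
M=-\lambda I-2\cos k\,e_1e_1^T-zJ(k)-z^{-1}J(-k),\label{eq:M}\\
J(k)=e^{-ik/2}e_2e_2^T+e^{ik/2}e_3e_3^T,\qquad\det J=3/4 .\nonumber
\end{gather}
The determinant of $M$ is the dispersion polynomial of \cite{BEL},
\begin{align}
P(c)&=(E-1-4s^2+ac)(E-3+3ac)+3s^2(c^2-1)\nonumber\\
&=3c^2+2a(2E-3-6s^2)c+\lambda^2+2\lambda\cos k-3s^2 .\label{eq:P}
\end{align}
For real $(k,\Omega)$ its two roots are
\begin{equation}\label{eq:roots}
c_\pm=\tfrac13\bigl(-a(2E-3-6s^2)\pm\sqrt\Delta\bigr),\qquad
\Delta=E^2-4s^2(E-3s^2)^2 .
\end{equation}
We define the \emph{height} of a root by
\[
H(c)=\tfrac12(|c-1|+|c+1|)=\cosh\gamma .
\]
Roots of height $1$ are phonons. The others are evanescent waves, whose amplitude falls by the factor $e^{|\gamma|}$ per chain.

In $M+\lambda I$ the coefficient of each $e_je_j^T$ has modulus at most $2\cosh\gamma$, and $\sum_je_je_j^T=\frac32I$. Testing against a null vector of $M$, we find that every root satisfies
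\begin{equation}\label{eq:CT}
|\lambda|\le3H(c).
\end{equation}
This indicates the meaning of the threshold $q_*=3$. Every linear wave with $\lambda>2\sqrt3$ decays fast enough for \eqref{eq:q1d}. For $\bar\epsilon=0.05$, these are the frequencies more than about $2.1\%$ above the top of the phonon band.

We shall use the following standard fact. Suppose that a $4\pi$-periodic symbol and its derivatives in $(k,\Omega)$ up to order four are bounded by $A/(1+\Omega^2)$. Then it acts on functions of $(l,t)$ by convolution with a kernel of $L^1$ norm at most $CA$, and so it is bounded in the supremum norm.

\section{Nonexistence of propagating discrete breathers}\label{sec:non}

In this section we prove Theorem~\ref{thm:1}. Let $\|w_m\|=\sup_{l,t}|w_{l,m}(t)|$, and let $\alpha$ be the supremum of the $\alpha'$ for which $\|w_m\|\le Ce^{-\alpha'|m|}$. By \eqref{eq:q1d}, $\alpha>\frac12\log q_*$. The series $W$ is holomorphic in $z$ for $|\gamma|<\alpha$, and by \eqref{eq:f} the series $F$ is holomorphic for $|\gamma|<2\alpha$.

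Let $\chi(k,\Omega)$ be a smooth cut-off function and let $|\gamma|<\alpha$. If $M$ is invertible on the circle $|z|=e^\gamma$ over the support of $\chi$, then
\begin{equation}\label{eq:rep}
\chi\hat w_m=\frac1{2\pi i}\oint_{|z|=e^\gamma}z^{-m-1}\chi M^{-1}F\,dz .
\end{equation}
We first show that $\alpha=\infty$. Until Sec.~\ref{sec:adj} we suppose that $\alpha$ is finite, and put
\begin{equation}\label{eq:B}
h=\cosh\alpha>\frac2{\sqrt3},\qquad B=\max\Bigl\{\sqrt{3h^2+2h},\ 3h-\frac43\Bigr\}>\frac52 .
\end{equation}

\subsection{Localization along the main chain}

We begin by improving \eqref{eq:loc}. The use of a superlinear term to gain decay or analyticity is familiar from the theory of solitary waves \cite{BL}.

\begin{lemma}\label{lem:long}
For every $\beta'<2\alpha$ there is $\mu>0$ such that
\begin{equation}\label{eq:fdecay}
|f_{l,m}(t)|\le Ce^{-\beta'|m|-\mu|l/2-X(t)|}.
\end{equation}
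\end{lemma}

\begin{proof}
At each $(k,\Omega)$ choose $\gamma\in(0,\alpha/2)$ so that no root has height $\cosh\gamma$. The choice remains valid nearby, and by \eqref{eq:CT} one choice serves for all large $|\Omega|$. We obtain a finite open cover of $(\mathbf R/4\pi\mathbf Z)\times\mathbf R$, with one value of $\gamma$ for each set.

Take a smooth partition of unity subordinate to this cover. Convolve it with $N$ mollifiers, each of width a small constant times $1/N$. The result is a subordinate partition of unity $\chi_i$ whose derivatives of order $j+j'$ are bounded by $C(CN)^j$ for $j\le N$ and $j'\le4$. The matrix $M^{-1}$ is analytic near the supports and is $O(\Omega^{-2})$ at infinity. Integration by parts therefore bounds the kernel of $\chi_iM^{-1}$, at distance $r=|l|+|t|$, by
\[
C(1+r)^{-3}\min\{1,(CN/r)^N\}.
\]
Choose $\theta>0$ so that a shift of $(l,t)$ by at most $\theta R$ changes $l/2-X(t)$ by at most $R/10$. Take $N$ to be a small multiple of $R$. Then the kernels have bounded mass, and their mass in $r\geq\theta R$ is at most $Ce^{-\mu_0R}$ for some $\mu_0>0$.

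Apply \eqref{eq:rep} on the circles $|z|=e^{\gamma}$ for $m\ge0$, and $|z|=e^{-\gamma}$ for $m<0$. The kernels act on the bounded function $\sum_jf_{l,j}(t)z^j$. Choose $\alpha'<\alpha$ larger than $2\gamma$ for all the chosen $\gamma$. Where $|l/2-X(t)|\ge9R/10$ and $R\ge10$, this function is at most
\[
C\sum_j\min\{\tau(4R/5),e^{-\alpha'|j|}\}^2e^{\gamma|j|}\le C\tau(4R/5)^{3/2}.
\]
Hence, for large $R$,
\[
\tau(R)\le C_1\tau(4R/5)^{3/2}+C_1e^{-\mu_0R}.
\]
Choose $\eta>0$ with $C_1\eta^{1/2}\le1/2$. Then choose $R_1\geq2/\mu_0$ so large that $\tau(R_1)\le\eta/e$ and $C_1e^{-\mu_0R_1/2}\le\eta/2$. Since $\frac32\cdot\frac45>1$, induction gives $\tau(R)\le\eta e^{-R/R_1}$ for $R=(5/4)^iR_1$. As $\tau$ is monotone, it decays exponentially. A weighted geometric mean of this bound and the bound across the chains gives \eqref{eq:fdecay}.
\end{proof}

\subsection{Nonlinear forces in frequency space}

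We now use the coordinates $(k,\omega)$, where $\omega=\Omega-vk$ is the frequency in the moving frame. We say that $F$ is \emph{regular up to $\beta$} at a real point $(k,\omega)$ if the following holds near that point. The series $F$ continues holomorphically to $|\gamma|<\beta$, and $F=F^++F^-$. For every $\varepsilon>0$, the term $F^\pm$ is the boundary value of a function which is holomorphic in $(k,\omega,z)$ for
\begin{equation}\label{eq:cone}
\pm\Imag\omega>\varepsilon|\Imag k|,
\end{equation}
and is bounded there by $C_\varepsilon/|\Imag\omega|$.

\begin{lemma}\label{lem:reg}
There is $\beta>\alpha$ with $\cosh\beta>B$ such that $F$ is regular up to $\beta$ at every point with $|\lambda|\le3h$.
\end{lemma}

\begin{proof}
Split the time integral into $t>0$ and $t<0$. The exponential in the transform is $e^{-ik(l/2-vt)+i\omega t}$, and
\[
|l/2-vt|\le|l/2-X(t)|+\tfrac12\varepsilon|t|+C_\varepsilon .
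\]
Thus \eqref{eq:fdecay} shows that $F$ is regular everywhere up to any $\beta<2\alpha$.

If $\alpha\ge\log\sqrt6$, then $h>1.42$. In this range $2h^2-1>3h-4/3$ and
\[
(2h^2-1)^2-(3h^2+2h)=(h+1)(4h^3-4h^2-3h+1)>0 .
\]
So $\cosh2\alpha>B$, and the lemma follows.

It remains to treat $\log\sqrt3<\alpha<\log\sqrt6$. Here $\kappa\ge4.85$, $h<1.43$ and $B^2=3h^2+2h$. Put $\gamma_1=\log2.8$, so that $\alpha<\gamma_1<2\alpha$. With $y=e^\alpha>\sqrt3$,
\[
\cosh^2(\alpha+\gamma_1)-B^2\ge1.21y^2-1-y-y^{-1}-\tfrac34y^{-2}>0,
\]
since the middle expression increases with $y$ and exceeds $0.07$ at $y=\sqrt3$. It therefore suffices to prove regularity up to any $\beta<\alpha+\gamma_1$. We do so by showing that the leading quadratic terms lie at other frequencies.

Let $\chi(\Omega)$ equal $1$ for $|\lambda|\le4.75$ and be supported in $|\lambda|\le4.8$. Let $w^\flat$ have transform $\chi\hat w$. Since $3\cosh\gamma_1<4.75$, the bound \eqref{eq:CT} shows that $M$ is invertible for $|\gamma|\le\gamma_1$ on the support of $1-\chi$. Moving the contour in \eqref{eq:rep} gives $\|w_m-w_m^\flat\|\le Ce^{-\gamma_1|m|}$. By \eqref{eq:f},
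\begin{equation}\label{eq:cubic}
\|f_m-Q(w^\flat,w^\flat)_m\|\le Ce^{-\beta'|m|}\qquad\text{for every }\beta'<\alpha+\gamma_1 .
\end{equation}
The frequencies of $w^\flat$ satisfy $\Omega_-\le|\Omega|\le\Omega_+$, where $\Omega_-^2=\kappa-1.8$ and $\Omega_+^2=\kappa+7.8$. Those of $Q(w^\flat,w^\flat)$ thus satisfy $|\Omega|\le\Omega_+-\Omega_-$ or $|\Omega|\ge2\Omega_-$. For $\kappa\ge4.85$,
\[
(\Omega_+-\Omega_-)^2\le(9.6/5.3)^2<\kappa-1.3,\qquad4\Omega_-^2>\kappa+7.3 .
\]
These frequencies are therefore at a distance greater than some $2\theta>0$ from any $\Omega_0$ with $|\lambda|\le3h<4.3$.

Fix such an $\Omega_0$. Let $\varphi(\Omega)=e^{-\Lambda(\Omega-\Omega_0)^2}$ with $\Lambda\theta^2>\alpha+\gamma_1$, and define $g$ by $\hat g_m=\varphi^{|m|}\hat f_m$. For $m\ne0$, the kernel of $\varphi^{|m|}$ has modulus equal to the Gaussian probability density of variance $2\Lambda|m|$.

When $\varphi^{|m|}$ acts on $Q(w^\flat,w^\flat)$, it may be cut off smoothly to $|\Omega-\Omega_0|\geq\theta$. Its kernel then has mass at most $C(1+|m|)^2e^{-\Lambda\theta^2|m|}$. With \eqref{eq:cubic} this gives $\|g_m\|\le Ce^{-\beta'|m|}$.

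On the other hand, let $L$ be a Lipschitz constant of $X$. Lemma~\ref{lem:long} gives, for small $\mu$,
\[
|g_{l,m}(t)|\le Ce^{-\alpha|m|+\Lambda\mu^2L^2|m|}e^{-\mu|l/2-X(t)|}\le Ce^{-\mu|l/2-X(t)|}.
\]
Combining the two bounds, $g$ satisfies \eqref{eq:fdecay} for every $\beta'<\alpha+\gamma_1$. Finally, $F=\sum_mz^m\varphi^{-|m|}\hat g_m$, and $|\varphi|$ is as close to $1$ as we wish in a small complex neighbourhood of $\Omega_0$. Splitting the time integrals as before proves regularity.
\end{proof}

\subsection{Amplitudes of evanescent waves}

We work in the open set of real points at which $F$ is regular up to the $\beta$ of Lemma~\ref{lem:reg}. Let $c_0$ be a root at such a point, with $1<H(c_0)<\cosh\beta$. In $|z|>1$ we may use $c$ as the coordinate. Define the amplitudes
\[
A_j(k,\omega)=\frac1{2\pi i}\oint c^jM^{-1}F\,dc ,
\]
where the contour is a small circle about $c_0$. We take $j=0$ for a simple root and $j=0,1$ for a double root. We call the root \emph{silent} if its amplitudes vanish, as distributions, near the point. Otherwise we call it \emph{active}.

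Near a double root, wherever $\Delta\ne0$, the amplitudes $A_\pm$ of the simple roots $c_\pm$ satisfy
\begin{equation}\label{eq:split}
A_0=A_++A_-,\qquad A_1=c_+A_++c_-A_- .
\end{equation}
It follows that roots near a silent root are silent. Hence a limit of active roots is active.

By a \emph{line} we mean a line $\omega=\text{const}$. The function $\Delta$ is analytic along a line and equals $E^2$ where $s=0$, so its zeros on the line are isolated.

\begin{lemma}\label{lem:prop}
Consider roots with $1<H<\cosh\beta$.
\begin{itemize}
\item[(a)] Roots with $H<h$ are silent.
\item[(b)] A simple root followed along a segment of a line is either silent throughout or active throughout.
\item[(c)] If a double root is active, then on each side of it along the line at least one of the two nearby roots is active. If the zero of $\Delta$ along the line is simple, then both roots are active on the side where they are real.
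\end{itemize}
\end{lemma}

\begin{proof}
For $H<h$, the function $M^{-1}F=W$ is holomorphic inside the contour. This proves (a).

Each $A_j$ is a sum of two boundary values from the cones \eqref{eq:cone}, for every $\varepsilon>0$. By Appendix~\ref{app:wf}, its analytic wave front set contains only multiples of $d\omega$. Such a distribution has the following unique continuation property: if it vanishes near one point of a segment of a line, then it vanishes near the whole segment. This proves (b). Together with \eqref{eq:split}, it also proves the first part of (c).

At a simple zero, $(\Delta,\omega)$ are local analytic coordinates. Write $c_\pm=\bar c\pm\sqrt\Delta/3$, and pull back by $(\zeta,\omega)\mapsto(\Delta,\omega)=(\zeta^2,\omega)$. By Appendix~\ref{app:wf}, the distribution
\[
Z=\zeta A_0+3(A_1-\bar cA_0)
\]
is well defined, and its analytic wave front set again contains only multiples of $d\omega$. By \eqref{eq:split}, $Z=2\zeta A_+$ for $\zeta>0$ and $Z=2\zeta A_-$ for $\zeta<0$. Unique continuation in $\zeta$ shows that the two real roots are both silent or both active. By the first part of (c), they are both active.
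\end{proof}

\subsection{Continuation into the phonon band}

The next lemma is the only place where we use $v\neq0$.

\begin{lemma}\label{lem:silent}
Every root of height $h$ is silent.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the curve $E=6s^3/(2s+1)$, which lies in $0\le E\le2$. On $\Gamma$ we have $\Delta=0$. The double root is $c=a(2s^2+2s+1)/(2s+1)$, and
\[
c^2-1=\frac{s^2(1-2s^2)(2s^2+4s+3)}{(2s+1)^2}\le\max\{0,s(1-2s^2)\}<\frac13 .
\]
Thus the root on $\Gamma$ has $H<h$.

Suppose that some root of height $h$ is active. By \eqref{eq:CT} it lies in $|\lambda|\le3h$. Since $v\ne0$, the frequency $\Omega$ takes all real values on its line. We can therefore move along the line until we first meet $\Gamma$, with $E$ increasing if we start below $\Gamma$ and decreasing if we start above. The whole segment lies in $|\lambda|\le3h$, and contains finitely many zeros of $\Delta$.

Using Lemma~\ref{lem:prop}(b,c), we follow an active root continuously along this segment, subject to one rule: \emph{at a simple zero of $\Delta$ where the roots become real, we take the root of smaller modulus}. This is possible as long as $H<\cosh\beta$. By Lemma~\ref{lem:prop}(a), the height never falls below $h$. If the initial root is simple, it is active on both sides of the initial point, so its height has a local minimum there.

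In Appendix~\ref{app:roots} we show that these properties imply $H\le B$ along the path. Since $B<\cosh\beta$, the path continues all the way to $\Gamma$. It arrives there with $H\ge h$, which is a contradiction.
\end{proof}

\subsection{Decay in adjacent chains}\label{sec:adj}

\begin{lemma}\label{lem:inf}
We have $\alpha=\infty$.
\end{lemma}

\begin{proof}
Suppose that $\alpha<\infty$, and fix a point $(k,\Omega)$. Choose $0<\gamma_-<\alpha<\gamma_+<2\alpha$ so that any root at this point with height in $[\cosh\gamma_-,\cosh\gamma_+]$ has height $h$. For $\chi$ supported near the point, move the contour in \eqref{eq:rep} from $\gamma_-$ to $\gamma_+$.

A root of height $h$ contributes an integral $\oint\psi_m(c)\chi M^{-1}F\,dc$ over a small circle, where $\psi_m=z^{-m-1}dz/dc$. Divide $\psi_m$ by the monic factor of $P$, of degree one or two, whose zeros lie inside the circle. The quotient contributes nothing. The remainder gives a combination of the $A_j$ with analytic coefficients, and this vanishes by Lemma~\ref{lem:silent}. So \eqref{eq:rep} holds with $\gamma=\gamma_+$ for all $m$.

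For large $|\Omega|$ there are no roots to cross. A finite partition of unity now gives $\|w_m\|\le Ce^{-\alpha'm}$ for $m\ge0$, with some $\alpha'>\alpha$. Reflection in the main chain preserves the form of \eqref{eq:lin} and \eqref{eq:f}, so the same holds for $m\le0$. This contradicts the definition of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:inf}, $S(r)=\sup_m\|w_m\|r^{|m|}$ is finite for all $r$. We show first that only finitely many chains move.

Fix a large constant $\Lambda$ and let $r$ be large. Where $\Omega^2\ge\Lambda r$, use the circle $|z|=r$, on which $-\Omega^2I$ dominates \eqref{eq:M}. Where $\Omega^2\le4\Lambda r$, use the circle $|z|=\Lambda^2r$, on which $-zJ$ dominates. Join the two regions by a fixed partition of unity in $\Omega'=\Omega/\sqrt r$. We have
\[
M/r=-\Omega'^2I-(z/r)J+O(1/r),
\]
so the symbols $r\chi M^{-1}$ satisfy the bounds of Sec.~\ref{sec:lin} in $(k,\Omega')$, uniformly in $r$. Rescaling time does not change the mass of a kernel. Hence \eqref{eq:rep} and \eqref{eq:f} give, for $m\ge0$,
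\[
\|w_m\|r^m\le\frac Cr\sum_j\|f_j\|(\Lambda^2r)^{|j|}
\le C\sum_j\|w_j\|^2(\Lambda^2r)^{|j|}\le C_2\,S(\Lambda\sqrt{2r})^2 .
\]
The same holds for $m\le0$. Thus $\tilde S(y)=C_2S(2\Lambda^2y)$ satisfies $\tilde S(y^2)\le\tilde S(y)^2$ for large $y$. Iterating from one such $y$, we get
\[
C_2\|w_m\|\le\bigl(\tilde S(y)\,y^{-|m|}\bigr)^{2^i}\qquad\text{for all }i .
\]
So $w_m=0$ for large $|m|$.

Suppose that $w\not\equiv0$, and let $m$ be the largest index with $w_m\ne0$. Each atom of chain $m+1$ is at rest, so the forces on it from its two neighbours in chain $m$ cancel. Since $d<1/2$, each of these bonds deviates by less than $30^\circ$ from its equilibrium direction. The two bonds are therefore not parallel, and both forces vanish. Their lengths lie in $(1/2,3/2)$, and so equal $1$.

Every atom of chain $m$ is thus at unit distance from both of its upper neighbours, which places it at its equilibrium position. With linear springs we obtain $e_2^Tw_{l,m}=e_3^Tw_{l,m}=0$ instead. In either case $w_m=0$, a contradiction.
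\end{proof}

\section{Slowing down of breather solutions}\label{sec:slow}

In this section we prove Theorem~\ref{thm:2}. Suppose it fails for some $v_0$. Then there are solutions carrying breathers on intervals $[0,T_j]$, with centres $X_j$ and backgrounds $\delta_j$, such that
\[
\delta_j\to0,\qquad T_j\to\infty,\qquad|X_j(T_j)-X_j(0)|>v_0T_j .
\]
We shall extract a limit which has a nonzero mean speed in both directions of time.

Let $\mathcal X$ be the space of functions $Y$ on $\mathbf R$ with $Y(0)=0$ and Lipschitz constant at most $L$. It is a compact metrizable space under locally uniform convergence. The shift $(\mathcal SY)(t)=Y(t+1)-Y(1)$ is a homeomorphism of $\mathcal X$.

Extend $X_j$ by constants outside $[0,T_j]$, and put $Y_j=X_j-X_j(0)$. Let $\nu_j$ be the uniform probability measure on the points $\mathcal S^iY_j$, $0\le i<\lfloor T_j\rfloor$. A subsequence converges weakly to an invariant measure $\nu$, and
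\[
\Bigl|\int Y(1)\,d\nu\Bigr|\ge v_0 .
\]
By Birkhoff's ergodic theorem, the forward and backward averages of $Y(1)$ converge almost everywhere to the same function, which has the same integral as $Y(1)$. Hence some $Y$ in the support of $\nu$ satisfies $Y(t)/t\to v\ne0$ as $t\to\pm\infty$.

The indices $i$ within $\sqrt{T_j}$ of the two ends carry vanishing mass. So, along a further subsequence, $\mathcal S^{i_j}Y_j\to Y$ with $i_j\to\infty$ and $T_j-i_j\to\infty$. Shift the $j$th solution in time by $i_j$. Then shift it along the chain by a whole number of sites, so that its centre at time zero lies in $[0,1)$. We may assume that these centres converge to some $x_0$.

Displacements, velocities and accelerations are uniformly bounded. A diagonal subsequence therefore converges at each site, together with its time derivative, locally uniformly in time. The limit solves \eqref{eq:model} for all $t$. By (i) it satisfies \eqref{eq:q1d} and \eqref{eq:loc} with $X=x_0+Y$, and by (ii) it is not zero. This contradicts Theorem~\ref{thm:1}.

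For the last assertion of Theorem~\ref{thm:2}, take $t_1$ so large that the background stays below $\delta$, and let $t_2\to\infty$. Then $\limsup|X(t)|/t\le v_0$ for every $v_0>0$. \qed

\section{Summary}

In this article we have shown that the nearest neighbour hexagonal lattice has no exact quasi-one-dimensional moving breathers. The result does not depend on the form of the anharmonic forces, and the nonzero speed cannot be compensated by any choice of amplitude, frequency or internal dynamics. It contrasts with the stationary case, where weakly coupled lattices support very sharply localized breathers \cite{MA}.

We have also shown that a quasi-one-dimensional breather can keep a nonzero mean speed only while a background of definite size accompanies it. If the background disperses, the breather must slow down, lose its core, or lose its quasi-one-dimensional localization. This agrees with the slowing down observed on a long strip in \cite{BEL}. It also suggests that the saturation of the speed on a periodic lattice, if it persists, is sustained by the phonons which remain there.

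We have not settled the existence question for broad breathers, whose decay across the chains is slower than \eqref{eq:q1d}. For these, our path of continuation may leave the region in which $F$ is known to be regular. We do not claim that $q_*$ is optimal, and we have not tested \eqref{eq:q1d} against simulation data. Motion in other directions, longer ranged forces and kinks are not covered. Finally, the constants in Theorem~\ref{thm:2} come from compactness, so the theorem does not exclude travel over the finite distances seen in mica.

\appendix

\section{Bounds for the roots of the dispersion relation}\label{app:roots}

In this appendix we prove that $H\le B$ on the path constructed in Lemma~\ref{lem:silent}. Recall that $|\lambda|\le3h$ and $H\ge h>2/\sqrt3$ on this path. For a real root, $H=|c|$. From \eqref{eq:P},
\begin{equation}\label{eq:P0}
-4\le P(0)\le\lambda^2+2|\lambda|\le3B^2 .
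\end{equation}

\subsection{Complex, double and inner roots}

For a nonreal or double root,
\[
H^2\le1+|c|^2=1+\tfrac13P(0)=\tfrac13\bigl(\lambda^2-2\lambda+a^2(4\lambda+3)\bigr).
\]
This expression is convex in $\lambda$. It is at most $1$ at $\lambda=0$, and at most $3h^2+2h$ at $\lambda=-3h$. This covers $\lambda\le0$. If $\lambda>0$, then $E>3s^2$, and $\Delta\le0$ forces $s>1/2$. The expression is then at most $\frac13(\lambda^2+\lambda+\frac94)\le B^2$.

Two distinct real roots cannot have equal modulus on the path, since \eqref{eq:P0} would give $c^2=-P(0)/3\le4/3$. Consider a stretch of the path between zeros of $\Delta$ on which the roots are real. On it, $a(2E-3-6s^2)$ does not vanish. Our root is therefore either the inner one (of smaller modulus) throughout, or the outer one throughout. The inner root satisfies $c^2\le|P(0)|/3\le B^2$.

For the outer root with $2E<3+6s^2$, we use $\sqrt\Delta\le|E|$ in \eqref{eq:roots} to get
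\[
|c|\le|a|(1+2s^2)+\tfrac13(|E|-2|a|E),\qquad\text{where }|a|(1+2s^2)\le\sqrt2 .
\]
If $E<0$, this is at most $\sqrt2+3h-3\le B$. If $0\le E\le\frac32+3s^2$, it is linear in $E$ and at most $3/2$ at both ends.

\subsection{Outer roots with $2E>3+6s^2$}

Such a stretch lies above $\Gamma$, so $E$ decreases along it. The symmetries $(k,c)\mapsto(k+2\pi,-c)$ and $k\mapsto-k$ of \eqref{eq:P} map lines of nonzero slope to lines of nonzero slope. We may thus assume that $|k|<\pi$, that $c=-x$ with $x\ge h$, and that the stretch begins at $k_0\ge0$. A subscript $0$ denotes values at $k_0$. Write
\begin{gather*}
G=P(-x)=3s^2(x^2-1)-g_1g_2,\\
g_1=E-1-4s^2-ax,\qquad g_2=3+3ax-E,\\
g=\tfrac12(g_1+g_2)=ax+2a^2-1 .
\end{gather*}
At the root, $g^2\ge g_1g_2=3s^2(x^2-1)$. If $g\le0$, then $a^2<1/2$ and $g^2\le(1-2a^2)^2\le s^2$, which contradicts $x^2>4/3$. Hence $g>0$, $g_1,g_2\ge0$, and
\begin{equation}\label{eq:A1}
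ax+2a^2-1\ge s\sqrt{3(x^2-1)} .
\end{equation}
If $a^2\le1/2$, then \eqref{eq:A1} and $3(x^2-1)\geq\frac34x^2$ give $a^2\ge\frac34s^2$. So in all cases $a^2\ge3/7$.

Next, $g_2\le2g\le2a(x+1)$, which gives $g_1\ge s^2(x-1)$. Using $a\ge1-s^2$ in $E=1+4s^2+ax+g_1$, we obtain
\begin{equation}\label{eq:A2}
x\le E-1-3s^2 .
\end{equation}

By the rule in Lemma~\ref{lem:silent}, the stretch begins in one of two ways. Either it begins at the initial point of the path, with a simple root $x_0=h$ which is a local minimum along the line. Or it begins with a double root, at a multiple zero of $\Delta$ along the line. In both cases the derivative of $G$ along the line, with $x=x_0$ fixed, vanishes at $k_0$. Writing $E'=dE/dk$, this says that at $k_0$
\begin{equation}\label{eq:A3}
\begin{split}
(g_2-g_1)E'&=\tfrac s2\bigl[(8a-x)g_2+3xg_1+6a(x^2-1)\bigr]\\
&\ge\tfrac s2\bigl[(8a+2x-3)g_2+3xg_1\bigr].
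\end{split}
\end{equation}
The last bracket is positive. Also $E'=2v\Omega\ne0$, because $E>0$. If $s_0=0$, then $g_1g_2=0$, so $g_1\neq g_2$, and the equality in \eqref{eq:A3} fails. Thus $s_0>0$, and $E'$ has the sign of $g_2-g_1\ne0$.

\medskip\noindent\emph{Case 1: $g_1<g_2$ at $k_0$.}
The path moves towards smaller $k$. We claim that $x_0$ is not a double root. Otherwise $\partial_xG=6s^2x+ag_2-3ag_1=0$ at $k_0$. This gives $6s^2x<2ag_1\le2\sqrt3\,asx$, and so $s<1/2$. But $\Delta=0$ and $E>3s^2$ require $s>1/2$.

Hence $x_0=h$. From \eqref{eq:A3} and $a_0^2\ge3/7$,
\[
E_0'\ge s_0\bigl(4a_0+h-\tfrac32\bigr)\ge\tfrac{10}3a_0s_0 .
\]
Moreover $g_1\le s_0\sqrt{3(h^2-1)}$ at $k_0$, so the Cauchy--Schwarz inequality gives
\[
E_0-1-3s_0^2=s_0^2+a_0h+g_1\le\tfrac47+\sqrt{4h^2-3}\le\tfrac47+3h-\tfrac12\sqrt{15}\le B .
\]
Put $B_1=1+B>7/2$ and $p(k)=as/(B_1+3s^2)$. For $0\le k\le k_0$, the function $p$ is a constant multiple of $y/(1+y^2)$, where
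\[
y^2=(1+3/B_1)\tan^2\tfrac k2\le\tfrac{13}7\cdot\tfrac43<\tfrac52 .
\]
It follows that $p(k_0)\ge\frac9{10}p(k)$. The ratio $E'/E=2|v\Omega|/(\Omega^2-\kappa)$ increases as $|\Omega|$ decreases. So on the part of the stretch with $k\ge0$,
\[
\frac{E'}E\ge\frac{E_0'}{E_0}\ge\tfrac{10}3p(k_0)\ge3p(k)=\frac d{dk}\log(B_1+3s^2).
\]
Since $E_0\le B_1+3s_0^2$, we conclude that $E\le B_1+3s^2$ there. If the stretch continues to $k<0$, then $E\le B_1$ on that part, by monotonicity. In both parts \eqref{eq:A2} gives $x\le B$.

\medskip\noindent\emph{Case 2: $g_1>g_2$ at $k_0$.}
The path moves towards larger $k$, so $a\le a_0$ and $s\ge s_0$ along the stretch. Every value of $x$ on the stretch therefore satisfies \eqref{eq:A1} with $a_0,s_0$ in place of $a,s$. If $a_0<3/4$, this forces $x<2$, and we are done.

Let $a_0\ge3/4$. At $k_0$ we have $E>2+2s^2+2ax$, because $g_1>g_2$. We also have $3x\ge a(2E-3-6s^2)$, by \eqref{eq:roots}. Together these give $(4s_0^2-1)E_0>12s_0^4$, so $s_0>1/2$.

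With $k=k_0$ fixed, $G$ is a quadratic function of $(E,x)$ with leading part $E^2-4a_0Ex+3x^2$. It is convex, since $a_0^2<3/4$. At $(E_0,x_0)$ it satisfies
\[
G=0,\qquad\partial_EG=g_1-g_2>0,\qquad\partial_xG\ge0 .
\]
For a value $x$ on the stretch, put $E_*=2+2s_0^2+2a_0x$. At $(E_*,x)$ we have $g_1=g_2$, and so $G\le0$ by \eqref{eq:A1}. If $x>x_0$, convexity gives $E_*\le E_0$. If $x\le x_0$, the same inequality follows from $g_1>g_2$ at $(E_0,x_0)$. Since $E_0\le3+3h$, we obtain
\[
x\le a_0+\frac{3h-1}{2a_0}\le2h+\frac1{12}.
\]
This is at most $3h-4/3$ when $h\ge17/12$, and at most $\sqrt{3h^2+2h}$ when $1\le h\le17/12$. Hence $x\le B$, which completes the proof.

\section{Analytic wave front sets}\label{app:wf}

In this appendix we state the results from \cite{Ho} used in Lemma~\ref{lem:prop}. The analytic wave front set is denoted by $WF_A$.

\begin{enumerate}
\item (Theorems 3.1.15 and 8.4.8.) Let a function be holomorphic at the points $x+iy$, with $x$ in an open set and $y$ small in an open convex cone. If it is $O(|y|^{-N})$, then it has a distributional boundary value, and all covectors in $WF_A$ of this boundary value lie in the dual cone.
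\item (Theorem 8.5.1.) Let $\Phi$ be a real analytic map, and suppose that no covector in $WF_A(u)$ is annihilated by the transpose of $d\Phi$. Then $\Phi^*u$ is defined, and $WF_A(\Phi^*u)\subset\Phi^*WF_A(u)$.
\item (Theorem 8.5.6.) Let $\phi$ be real valued and real analytic. If its restriction to the support of $u$ has a local extremum at $x_0$, and $d\phi(x_0)\ne0$, then $(x_0,\pm d\phi(x_0))\in WF_A(u)$.
\end{enumerate}

As $\varepsilon\to0$, the duals of the cones \eqref{eq:cone} shrink to the rays through $\pm d\omega$. The first statement thus gives the bound on $WF_A(A_j)$. For the map $(\zeta,\omega)\mapsto(\zeta^2,\omega)$ only multiples of $d\Delta$ are annihilated, so the second statement applies.

For unique continuation, let $WF_A(u)$ contain only multiples of $d\omega$. Suppose that $(k_2,\omega_0)$ is in the support of $u$ and $(k_1,\omega_0)$ is not, with $k_1<k_2$, say. Choose a thin rectangle $[k_1,k_2+\theta]\times[\omega_0-\theta,\omega_0+\theta]$ whose left edge misses the support. For large $\Lambda$, the minimum of $k+\Lambda(\omega-\omega_0)^2$ over the part of the support in this rectangle is attained at an interior point. The differential there has a nonzero $dk$ component, which contradicts the third statement.

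\end{document}
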